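\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Z}{Z}
\newcommand{\GF}{\mathsf{GF}(2)}
\newcommand{\HH}{\mathscr H}
\newcommand{\Cb}{\overline C}

\begin{document}

\title{Simple Lie algebras with one-dimensional root spaces in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in all ranks, the finite-dimensional simple Lie algebras over an
algebraically closed field of characteristic $2$ which have one-dimensional root
spaces with respect to a torus of the $2$-envelope. These include all simple
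algebras with a thin decomposition. The list consists of Kaplansky algebras, two
series of Block type, and a further series, defined by an Artin--Schreier equation
for a quadratic form, which is needed from dimension $31$ on.
\end{abstract}

\maketitle

\section*{Introduction}

All algebras in this paper are finite-dimensional over an algebraically closed
field $K$ of characteristic $2$.

Simple Lie algebras are classified in characteristic $p>3$ (see \cite{ps}), but
not over $K$. Continuing the work of Skryabin \cite{sk}, Grishkov and Zusmanovich
\cite{gz} treated algebras of absolute toral rank $2$ with a Cartan subalgebra of
toral rank $1$, and met on the way a family of $15$-dimensional simple algebras.
Grishkov, Guzzo, Rasskazova and Zusmanovich \cite{ggrz} showed that this family is
a single algebra, and that it has a \emph{thin decomposition}: it is a sum of
one-dimensional root spaces, indexed by all nonzero characters of a torus in the
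$2$-envelope. They suggested that such decompositions should matter for the
classification. A computer search by Cushing, Stagg and Stewart \cite{css} then
led to two infinite families, one containing an algebra of Eick \cite{eick}, and
to seven sporadic algebras of dimension $31$. Simple algebras with one-dimensional
root spaces were also constructed much earlier by Kaplansky \cite{kap}.

We determine all simple algebras with one-dimensional root spaces
(Theorem \ref{th-main}). Apart from Kaplansky algebras, each has a basis $e_a$,
indexed by the nonzero elements of an elementary abelian $2$-group $V$, with
$[e_a,e_b]=N(a,b)e_{a+b}$ for $a\ne b$, where $N(a,b)$ is given by one of three
formulas:
\begin{gather*}
f(a,b), \qquad\qquad u_a(1+v_b)+u_b(1+v_a), \\
1+(u_{a+b}+\alpha)\Big(\frac{1+q_a}{u_a+\alpha}+\frac{1+q_b}{u_b+\alpha}
+\frac{1+q_{a+b}}{u_{a+b}+\alpha}\Big).
\end{gather*}
Here $f$ is symmetric and biadditive, $u,v:V\to K$ are additive, $\alpha\in K$,
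and $q$ is a $K$-valued quadratic form such that $(q^2+q)/(u+\alpha)$ is additive.

The second formula, and the first for alternating $f$, go back to Block
\cite{block}. For general $f$ the first is a non-alternating Hamiltonian bracket,
of the kind studied in \cite{lin} and \cite{kkc}. We have not found the third in
the literature. For every $\dim V\ge5$ it gives algebras not isomorphic to any
others in the list. We do not solve the isomorphism problem inside the series. Nor
do we match individual members with the tables of \cite{css}, or with deformations
of the vectorial algebras of \cite{bglls}.

The proof uses no computer calculations, and the only classification it quotes is
McLaughlin's theorem on groups generated by transvections. In \S\ref{sec-prelim}
we construct the algebras. In \S\ref{sec-gen} we pass to a generic torus, which
splits off the Kaplansky algebras and makes all structure constants nonzero. In
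\S\ref{sec-small} we show that graded subalgebras of rank at most $4$ are
Hamiltonian. In \S\ref{sec-coc} we prove that either these structures glue, or the
algebra has two independent commutative $2$-cocycles. The latter case leads to the
remaining two series in \S\ref{sec-main}. In \S\ref{sec-last} we return to
dimension $15$, and show that the third series cannot be omitted.

\section{Preliminaries}\label{sec-prelim}

\subsection{Functions on elementary abelian groups}

Let $V$ be a vector space of dimension $r$ over $\GF$. Its subspaces of dimension
$2$, $3$ and $4$ are called \emph{lines}, \emph{planes} and \emph{solids}. The
nonzero elements of a line $U$ are denoted by $a,b,c$. A \emph{function} on a
subspace $E$ is a map $\chi:E\setminus\{0\}\to K$, $a\mapsto\chi_a$. On each line
we put $\delta\chi=\chi_a+\chi_b+\chi_c$.

Additive functions, i.e., those with $\delta\chi=0$, form the space $E^*$ dual to
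$E_K=E\otimes K$. Multiadditive forms are extended multilinearly to $E_K$. The
superscript $[2]$ means squaring the values of such a form on $E$, or squaring the
coordinates of a vector of $E_K$. Thus $\eta^{[2]}(t^{[2]})=\eta(t)^2$.

For additive $u$ and arbitrary $\chi$ we have
\begin{equation}\label{eq-delta}
u_a\chi_b+u_b\chi_a=\delta(u\chi)+u_c\,\delta\chi .
\end{equation}
In particular, a product of two additive functions is additive only if they are
linearly dependent. The sum over a plane of a product of three additive functions
is their determinant. For one or two factors the sum is zero.

\subsection{Root vectors}\label{ss-root}

Let $L$ be simple, and let $T\ne0$ be a torus in its $2$-envelope $L_{[2]}$, with
one-dimensional root spaces $Ke_a$. The zero weight space of $L$ is spanned by the
elements $[e_a,e_a]$, so it vanishes. The elements $h_a=e_a^{[2]}$ act diagonally
and generate the centralizer of $T$ in $L_{[2]}$ as a $2$-algebra. Hence this
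centralizer is a torus, and we replace $T$ by it. Then $L_{[2]}=T\oplus L$ and
$T=V^*$, where $V$ is spanned by the set of roots $\Phi$, and $r\ge2$.

By a \emph{basis} on a subspace $E$ we mean a choice of the root vectors $e_a$,
$a\in E$. We write $[e_a,e_b]=N(a,b)e_{a+b}$ and, on a line $U$,
$$
x=N(b,c),\quad y=N(c,a),\quad z=N(a,b),\qquad\text{so that}\quad h_a(b)=yz .
$$
For $t\in V_K$, the function $a\mapsto h_a(t)$ is denoted by $h(t)$.

When $\Phi=V\setminus\{0\}$, a function $\lambda$ on $E$ is called a
\emph{cocycle} if $x\lambda_a+y\lambda_b+z\lambda_c=0$ on every line. These are
the diagonals of the $T$-invariant commutative $2$-cocycles in the sense of
\cite{dz}. They form a space $\Z(E)$. Replacing $e_a$ by $s_ae_a$ multiplies both
$h_a$ and $\lambda_a$ by $s_a^2$.

\subsection{Kaplansky algebras, McLaughlin's theorem}

\begin{theorem}[McLaughlin \cite{mcl}]\label{th-mcl}
A proper irreducible subgroup of $\GL(V)$ generated by transvections preserves a
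nondegenerate alternating form $(\cdot,\cdot)$, and $r\ge4$. It is the symplectic
group, an orthogonal group other than $O^+_4(2)$, or the symmetric group of degree
$r+1$ or $r+2$ in its natural representation.
\end{theorem}

In each of these groups the transvections $v\mapsto v+(a,v)a$ are conjugate. Their
centers $a$ form a set $\Phi$, consisting respectively of all nonzero vectors, the
nonsingular vectors, or the vectors of weight two. The span of $e_a$, $a\in\Phi$,
with $[e_a,e_b]=(a,b)e_{a+b}$, will be called a \emph{Kaplansky algebra}
\cite{kap}. In the last case it is the algebra of alternating matrices. Since
$h_a=(a,\cdot)$, the torus $V^*$ lies in the $2$-envelope. So ideals are graded,
and the algebra is simple by transitivity on $\Phi$.

\subsection{Three series}

Let $r\ge2$. We define brackets on the span of $e_a$, $a\in V\setminus\{0\}$.

\emph{Series $\mathsf H$.} Put $N(a,b)=f(a,b)$, where $f$ is symmetric and
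biadditive. The Jacobi identity is immediate.

\emph{Series $\mathsf B$.} Put $N(a,b)=u_a(1+v_b)+u_b(1+v_a)$, where $u,v\in V^*$.

\emph{Series $\mathsf Q$.} Take $u,\varphi\in V^*$ and $\alpha\in K$, with
$u_a\ne\alpha$ for all $a\ne0$. Let $q$ be a quadratic form, i.e., a function for
which $F=\delta q$ is an alternating biadditive form, such that
\begin{equation}\label{eq-as}
q^2+q=(u+\alpha)\varphi .
\end{equation}
Such $q$ always exists: one solves independent Artin--Schreier equations for the
values of $q$ and $F$ on a $\GF$-basis of $V$. Put
$$
g=\frac{1+q}{u+\alpha},\qquad N(a,b)=1+(u_c+\alpha)\,\delta g .
$$

\begin{proposition}\label{prop-series}
These brackets define Lie algebras. If $N(a,b)\ne0$ for all $a\ne b$, the algebra
is simple, and $V^*$ lies in its $2$-envelope.
\end{proposition}

\begin{proof}
In series $\mathsf Q$ we have $(u+\alpha)g^2+g=\varphi$. Hence
$\delta(ug^2)=\delta g+\alpha(\delta g)^2$, while $F=1+\delta(ug)+\alpha\delta g$.
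By (\ref{eq-delta}),
\begin{equation}\label{eq-graph}
N(a,b)=F(a,b)+u_ag_b+u_bg_a,\qquad N(a,b)\,\delta g=u_ag_b^2+u_bg_a^2 .
\end{equation}
The same equalities hold in series $\mathsf B$, with $g=1+\sqrt v$ and
$F=u\wedge(v+\sqrt v)$. For independent $a,b,d$, the first gives
$N(a+b,d)=N(a,d)+N(b,d)+u_d\,\delta g$. So the cyclic sum of $N(a,b)N(a+b,d)$
equals that of $u_d(u_ag_b^2+u_bg_a^2)$, which is zero. For dependent triples the
Jacobi identity is trivial.

If all $N(a,b)$ are nonzero, the diagonal derivation $(\ad e_a)^2$ is an additive
function with kernel $\{0,a\}$. These functions generate the torus $V^*$. Hence
ideals are graded, and simplicity follows.
\end{proof}

\section{Generic tori}\label{sec-gen}

We use toral switching, due to Winter, Wilson and Premet (see
\cite[\S1.5]{strade}), together with the toral stabilizer of Bois, Farnsteiner and
Shu \cite{bfs}. Let $L$ and $T$ be as in \S\ref{ss-root}.

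The scheme of $2$-homomorphisms $T\to L_{[2]}$ is smooth. Indeed, modulo an ideal
of square zero, a toral element lifts to the square of any preimage, and its
centralizer lifts too. So commuting toral elements can be lifted one at a time.
Let $X$ be the connected component of the inclusion. It is irreducible. Weight
multiplicities are constant on $X$, so each point of $X$ gives a decomposition as
in \S\ref{ss-root}, with the same $\Phi$. Let $\mathscr W\subseteq\GL(V)$ be the
stabilizer of $X$.

We shall meet finitely many properties of tuples of elements of $V$, each defining
a constructible subset of $X$. Choose a point of $X$ lying in all those subsets
which are dense, and in none of the others. This has two consequences, both
referred to as \emph{genericity}:
\begin{itemize}
\item a closed condition valid at the chosen point is valid on $X$;
\item a property valid for one tuple is valid for its whole $\mathscr W$-orbit.
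\end{itemize}

\begin{proposition}\label{prop-gen}
Either $L$ is a Kaplansky algebra, or $\mathscr W=\GL(V)$, $\Phi=V\setminus\{0\}$,
and $N(a,b)\ne0$ for all $a\ne b$.
\end{proposition}

\begin{proof}
Let $T_a$ be the torus generated by $h_a$. The curve
$\{(s,\tau)\in K\times T_a \mid \tau^{[2]}+\tau=s^2h_a\}$ is irreducible by
Artin--Schreier theory, as the coordinates of $h_a$ in a toral basis of $T_a$ are
independent over $\GF$. So all the homomorphisms
$$
t\mapsto t+t(a)(se_a+\tau)
$$
lie in $X$. Taking $s=0$, we see that $\mathscr W$ contains the transvections
$v\mapsto v+\tau(v)a$ for toral $\tau\in T_a$. Let $\mathscr W_0$ be the group
they generate, as $a$ runs over $\Phi$.

Near $(0,0)$, the new root vector of weight $b\ne a$ is $e_b+\xi[e_a,e_b]$, where
$\xi=s/(1+\tau(b))$. Its square is the image of
$$
h_b+\xi^2z^2h_c+\frac{\xi}{s}h_b(a)\tau
=h_b+s^2\big(z^2h_c+h_b(a)h_a\big)+O(s^4).
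$$
Here $z=0$ if $c\notin\Phi$. By genericity, for $v\in V$,
\begin{equation}\label{eq-switch}
h_b(v)=0\quad\Longrightarrow\quad z^2h_c(v)=h_b(a)h_a(v).
\end{equation}
In particular, the $e_b$ with $h_b=0$ span an ideal, so all $h_b$ are nonzero.

Let $E\ne0$ be a $\mathscr W_0$-stable subspace. Then $h_d(E)=0$ for every root
$d\notin E$. The corresponding $e_d$ and their commutators span an ideal, and by
(\ref{eq-switch}) every root $a$ of this ideal has $h_a(E)=0$. As the $h_a$
generate $T$, the ideal is proper, hence zero. So $E=V$.

If $\mathscr W_0=\GL(V)$, then $\Phi=V\setminus\{0\}$, and $h_a(b)\ne0$ for all
$a\ne b$ by genericity. Otherwise Theorem \ref{th-mcl} applies. Then $\Phi$ is the
set of centers of transvections, and after rescaling $h_a=(a,\cdot)$. Taking $v$
with $(b,v)=0$ and $(a,v)=1$ in (\ref{eq-switch}) gives $z=(a,b)$.
\end{proof}

Until the end of \S\ref{sec-main} we assume the second alternative.

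\section{Subalgebras of rank at most $4$}\label{sec-small}

A basis on $E$ is \emph{Hamiltonian} if $N(a,b)=f(a,b)$ for a symmetric biadditive
form $f$ on $E$. Then $l_a=f(a,a)$ is both an additive function and a cocycle, and
\begin{equation}\label{eq-ham}
h(t)=f^{[2]}(\cdot,t)+l\,f(\cdot,t)\quad\text{on }E,\qquad t\in E_K .
\end{equation}
On a line every basis is Hamiltonian, with $l_a=y+z$. So let $r\ge3$. For a line
$U$ put
$$
C_U=xh_a+yh_b+zh_c\in V^* .
$$
It vanishes on $U$. By genericity, either all $C_U$ are zero, or $C_U(d)\ne0$
whenever $d\notin U$.

\begin{lemma}\label{lem-tri}
For each $b\ne0$ in a $\GF$-space, let $\eta_b$ be an additive function with
kernel $\{0,b\}$. Suppose that $\eta_b,\eta_d,\eta_{b+d}$ are always linearly
dependent. Then
$\eta_b(d)\eta_d(w)\eta_w(b)=\eta_d(b)\eta_w(d)\eta_b(w)$ for all nonzero $b,d,w$.
\end{lemma}

\begin{proof}
This is clear for dependent $b,d,w$. If it fails, the matrix $(\eta_i(j))$ is
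nonsingular, so $\eta_b,\eta_d,\eta_w$ are independent. Scale them so that
$\eta_b(w)=\eta_w(b)$ and $\eta_d(w)=\eta_w(d)$. Then $\eta_{b+w}$ and
$\eta_{d+w}$ are proportional to $\eta_b+\eta_w$ and $\eta_d+\eta_w$. The function
$\eta_{b+d}$ lies in their span, and also in that of $\eta_b,\eta_d$. So it is
proportional to $\eta_b+\eta_d$. Hence $\eta_b(d)=\eta_d(b)$, and the equality
holds after all.
\end{proof}

If all $C_U$ vanish, the lemma applies to the $h_b$, and we can rescale so that
$h_a(b)=h_b(a)$ throughout. Then $x=y=z$ on each line, and $N(a,b)^2=h_a(b)$ is
biadditive. So $L$ belongs to series $\mathsf H$. From now on we assume
\begin{equation}\label{eq-cas}
C_U(d)\ne0\quad\text{for all } d\notin U .
\end{equation}

\subsection{Lines}

Fix a line $U$. The elements $p_a=h_a/yz$, $p_b=h_b/zx$, $p_c=h_c/xy$, and their
sum $\Cb=C_U/xyz$, do not depend on the basis. For $\theta\in K^3$ put
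$$
G(\theta)=\sum_{i=a,b,c}\theta_i^2(p_i^{[2]}+p_i)
+(\theta_a\theta_b+\theta_b\theta_c+\theta_c\theta_a)\Cb\in V^* .
$$
This element vanishes on $U$, and
\begin{equation}\label{eq-nucl}
G(\theta+s(1,1,1))=G(\theta)+s^2\Cb^{[2]} .
\end{equation}
So for $d\notin U$, the equation $G(\theta)(d)=0$ defines a smooth conic
$\Gamma_d$ with nucleus $(1:1:1)$. It misses the three coordinate vertices, as
$p_a(d)$ and $p_a(d)+1=p_a(d+b)$ are nonzero. Bases on $U$, up to a common factor,
correspond bijectively to the points $\theta=(yz:zx:xy)$ with nonzero coordinates.

The root spaces indexed by $d+U$ form a graded module $M_d$ over
$\langle e_a,e_b,e_c\rangle$. For $\psi\in U^*$, let $M(\psi)$ be the module with
basis $v_w$ of degree $d+w$, $w\in U$, and action $e_av_w=(\psi_a+f(a,w))v_{w+a}$.
For any of these modules, let $\kappa$ be the eigenvalue of $e_ce_ae_b/xyz$ in
degree $d$.

\begin{lemma}\label{lem-line}\hfill
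\begin{enumerate}[\upshape(i)]
\item A basis on $U$ lies on $\Gamma_d$ if and only if $h(d)=\psi^2+l\psi$ on $U$
for some $\psi\in U^*$. The solutions are then $\psi$ and $\psi+l$. Their values
$\kappa,\kappa^*$ satisfy
\begin{equation}\label{eq-kappa}
\kappa+\kappa^*=\Cb(d),\qquad \kappa\kappa^*=(p_a(d)+1)p_b(d)p_c(d),
\end{equation}
and $M_d$ is isomorphic to exactly one of $M(\psi)$, $M(\psi+l)$.
\item Let $\chi:d+U\to K$ be such that, for each $a\in U\setminus\{0\}$, the ratio
$\chi_w/N(a,w)$ is invariant under $w\mapsto w+a$. Then $\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\sigma=\delta h(d)$ we have
$$
G(yz,zx,xy)(d)=\sigma^2+l_al_b\sigma+l_b^2h_a(d)+l_a^2h_b(d).
$$
Choose $\psi_a,\psi_b$ solving the equations at $a$ and $b$. The equation at $c$
says $\sigma=l_b\psi_a+l_a\psi_b$. This expression is a root of the displayed
polynomial in $\sigma$, and adding $l_a$ to $\psi_a$ gives the other root. This
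proves the criterion and describes the solutions. Next,
$$
xyz\,\kappa=\psi_b(\psi_a+z)(\psi_c+l_c),\qquad
xyz\,\kappa^*=(\psi_b+l_b)(\psi_a+y)\psi_c,
$$
which gives (\ref{eq-kappa}). In particular $\kappa\ne\kappa^*$.

Given the nonzero eigenvalues of $e_a^2,e_b^2,e_c^2$, a graded module with
one-dimensional components is determined by the eigenvalue of $(e_ae_b)^2$ in
degree $d$. Its product with that of $(e_be_a)^2$ is known, and so is their sum,
from $(e_ae_b+e_be_a)^2=z^2e_c^2$. Hence there are at most two such modules.

(ii) Going along $d$, $d+b$, $d+c$, $d$ multiplies $\chi_d$ by a factor
independent of the basis. For $M(\psi)$ this factor is $\kappa^*/\kappa\ne1$.
\end{proof}

By (ii), a cocycle vanishing on a line vanishes everywhere.

\begin{lemma}\label{lem-br}
Let $E\supset U$ have a basis and a symmetric biadditive form $f$ with
$N(a,w)=f(a,w)$ for $a\in U$, $w\in E$. For any nonzero cosets $\mu,\nu\in E/U$
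there are constants such that
$$
N(w,w')=\beta_{\mu\nu}f(w,w')+\alpha_{\mu\nu},\qquad w\in\mu,\ w'\in\nu,\ w\ne w'.
$$
\end{lemma}

\begin{proof}
For independent $a,w,w'$, the Jacobi identity reads
$$
\frac{N(w+a,w')+N(w,w')}{f(a,w')}=\frac{N(w,w'+a)+N(w,w')}{f(a,w)} .
$$
The common value $\beta_a(w,w')$ is unchanged when $a$ is added to $w$ or $w'$.

Let $\mu\ne\nu$. The function
$\sum_{w\in\mu}N(w,w')=f(a,w')(\beta_a(w,w')+\beta_a(w+b,w'))$ of $w'$ vanishes by
Lemma \ref{lem-line}(ii). So $\beta_a$ does not depend on $w$, nor, by symmetry, on
$w'$. Summing differences around a triangle in $\mu$ gives
$\sum_{i=a,b,c}\beta_if(i,\cdot)=0$ on $\nu$. If the $\beta_i$ were not all equal,
the three functions $f(i,\cdot)$ would be proportional on $\nu$, contrary to
Lemma \ref{lem-line}(ii). The assertion follows.

Let $\mu=\nu$. We have $N=\beta_af+\alpha_a$ on the four pairs with $w+w'\ne a$,
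and similarly for $c$. The two pairs with $w+w'=b$ occur in both sets, and the
values of $f$ on them differ by $y\ne0$. So the constants agree.
\end{proof}

A Hamiltonian basis on $E$ is determined by its restriction to $U$. Indeed,
Lemma \ref{lem-line}(i) determines it on each coset $\mu$ up to a factor $s$. This
factor multiplies $\beta_{\mu\mu}$ by $s^2$, and we need $\beta_{\mu\mu}=1$.

\subsection{Planes}

Let $P$ be a plane. For a line $U\subset P$, let $\varepsilon_U:P\to\GF$ have
kernel $U$, and let $C_U(P)$ be the value of $C_U$ on $P\setminus U$. Every
symmetric biadditive form on $P$ can be written as
$f=\sum_UQ_U\,\varepsilon_U\otimes\varepsilon_U$, with $Q_U\in K$. Then
$$
f(a,b)=Q_{U'}+Q_{U''},\qquad l_a=\sum_{U\not\ni a}Q_U,
$$
where $U',U''$ are the lines through $a+b$ other than $\langle a,b\rangle$. Put
$$
\Pi_a(t)=\prod_{U\not\ni a}(t+Q_U),\qquad \Pi_a'(t)=l_at^2+k_a .
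$$

\begin{lemma}\label{lem-plane}\hfill
\begin{enumerate}[\upshape(i)]
\item $P$ has a Hamiltonian basis. For any such basis the $Q_U$ are distinct.
\item The functions $l,k$ form a basis of $\Z(P)$, and $l_ak_b+l_bk_a=z\,C_U(P)$.
Each restriction $\Z(P)\to\Z(U)$ is bijective.
\item Up to a common factor, the other Hamiltonian bases are exactly
$e_a/\sqrt{\Pi_a(t)}$, where $t\in K$ is different from all $Q_U$. The diagonal of
the corresponding form is $\Pi'(t)/\Pi(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider tables $N(a,b)=\det(\mathbf q_{U'},\mathbf q_{U''})$ with
$\mathbf q_U\in K^2$. A change of coordinates in $K^2$ multiplies $N$ by a
constant. Multiplying $\mathbf q_U$ by $s$ amounts to multiplying the $e_a$,
$a\notin U$, by $\sqrt s$.

(i) Fix $U$ and $d\in P\setminus U$. Choose a basis on $U$ lying on $\Gamma_d$, and
the basis of $M_d\simeq M(\psi)$ described above. By Lemma \ref{lem-br}, we get
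such a table with $\mathbf q_U=(\beta Q_U+\alpha,\beta)$, and
$\mathbf q_{U'}=(Q_{U'},1)$ for $U'\ne U$. The two operations can make all second
coordinates equal to $1$. Distinctness follows from $N(a,b)\ne0$.

(ii) Let $A_1,A_2$ be the values of $Q$ on the lines through $a$ other than $U$,
with $A_1$ belonging to $\langle a,d\rangle$. Define $B_i$ and $C_i$ likewise for
$b$ and $c$. Put $w_a(t)=(t+A_1)(t+A_2)=t^2+xt+\pi_a$, and similarly for $b,c$.
Then $\Pi_a=w_bw_c$, and $\Pi_a'=yw_c+zw_b$ is visibly a cocycle. Using
$h_a(d)=(B_1+C_1)(B_2+C_2)$ and its analogs, we obtain
\begin{equation}\label{eq-theta}
\frac{l_ak_b+l_bk_a}{z}
=\det\begin{pmatrix}1&1&1\\x&y&z\\\pi_a&\pi_b&\pi_c\end{pmatrix}=C_U(d)\ne0 .
\end{equation}
It remains to recall that $\Z(P)\to\Z(U)$ is injective.

(iii) Replace $\mathbf q_U=(Q_U,1)$ by $(1,t+Q_U)$, and then by $(1/(t+Q_U),1)$.
This gives the stated bases and diagonals. Their restrictions to $U$ are the points
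$(yz\,w_a(t):zx\,w_b(t):xy\,w_c(t))$. By (\ref{eq-theta}), these points run through
$\Gamma_d$ as $t$ runs through $K\cup\{\infty\}$. For $t=Q_{U'}$, $U'\ne U$, a
coordinate vanishes. For $t=Q_U$ we get $\mathbf q_U=(1,0)$, so $\beta=0$ in
Lemma \ref{lem-br}, and no Hamiltonian basis has this restriction. Since a
Hamiltonian basis is determined by its restriction, we are done.
\end{proof}

\subsection{Solids}

\begin{proposition}\label{prop-solid}
Every solid $S$ has a Hamiltonian basis, unique up to a common factor. Its diagonal
$l$ vanishes nowhere.
\end{proposition}

\begin{proof}
Write $S=U+\langle d,d'\rangle$ and $d''=d+d'$. The form
$\Cb(d')G(\theta)(d)+\Cb(d)G(\theta)(d')$ is the square of a linear form in
$\theta$. At the nucleus it equals $\Cb(d)\Cb(d')\Cb(d'')\ne0$. Hence
$\Gamma_d\cap\Gamma_{d'}$ consists of two distinct points. If it met one coordinate
line, it would meet all three by genericity, and would contain a vertex. So both
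points are bases on $U$.

For each of them we have $M_d\simeq M(\psi)$ and $M_{d'}\simeq M(\psi')$. We claim
that $M_{d''}\simeq M(\psi+\psi')$ for exactly one of them.

Regard the six values $p_i(d),p_i(d')$ as variables. Let $\mathscr B\subset K^6$ be
the open set where $\Cb(d)\Cb(d')\Cb(d'')\ne0$ and both intersection points have
nonzero coordinates. For an intersection point $\theta$, choose $\psi,\psi'$ as in
Lemma \ref{lem-line}(i). Let $\kappa,\kappa',\kappa''$ belong to
$\psi,\psi',\psi+\psi'$, and put
$$
j=\frac{\kappa}{\Cb(d)}+\frac{\kappa'}{\Cb(d')}+\frac{\kappa''}{\Cb(d'')} .
$$
Adding $l$ to $\psi$ or $\psi'$ adds $1$ to two summands, so $j$ depends only on
$\theta$. By (\ref{eq-kappa}),
$$
j^2+j=\sum_{w=d,d',d''}\frac{(p_a(w)+1)p_b(w)p_c(w)}{\Cb(w)^2}.
$$
Along $\Cb(d)=0$, the right-hand side has a double pole whose leading coefficient
is not a square. So this equation defines an irreducible double cover of
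$\mathscr B$. The data $(x,y,z,\psi,\psi')$ with $xyz=1$ form a variety finite and
surjective over $\mathscr B$. Its image in the double cover is closed and of
dimension $6$, hence is everything. Thus the two points $\theta$ always give the
two different roots $j$. The same sum formed from $M_d,M_{d'},M_{d''}$ is one of
these roots, and the claim follows.

Only this $\theta$ can come from a Hamiltonian basis, which proves uniqueness. With
this $\theta$ we are in the situation of Lemma \ref{lem-br}. Let $\mu\ne\nu$ be
nonzero cosets, $\rho=\mu+\nu$, $w\in\mu$ and $w'\in\nu$. The Jacobi identity for
$w,w+a,w'$ gives
$$
N(w,w+a)=\beta_{\mu\nu}\beta_{\mu\rho}f(w,w+a)
+\alpha_{\mu\nu}\beta_{\mu\rho}+\alpha_{\mu\rho}\beta_{\mu\nu}.
$$
If one of $\beta_{\mu\nu},\beta_{\mu\rho},\beta_{\nu\rho}$ vanished, all would by
genericity, and $N(w,w+a)$ would be zero. So we can rescale the three cosets to
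make them equal to $1$. Then $\beta_{\mu\mu}=1$ and
$\alpha_{\mu\mu}=\alpha_{\mu\nu}+\alpha_{\mu\rho}$. Thus $\alpha$ is a symmetric
biadditive form on $S/U$, and $N=f+\alpha$.

Finally, $l\ne0$ by Lemma \ref{lem-plane}(ii), so it vanishes nowhere by
genericity.
\end{proof}

\section{Commutative cocycles}\label{sec-coc}

Let $r\ge5$. Each solid containing a plane $P$ induces a Hamiltonian basis on $P$.
By genericity, either these bases are always proportional, or two different solids
never induce proportional bases.

\begin{proposition}\label{prop-glue}
In the first case $L$ belongs to series $\mathsf H$.
\end{proposition}

\begin{proof}
Each plane has a distinguished basis, up to a factor. Two planes through a line
span a solid, so each line has a distinguished basis too. Fix $e_{a_0}$, and define
$e_b$ using the line $\langle a_0,b\rangle$. Any line lies in a plane with $a_0$,
so the resulting basis is distinguished on every line, and hence on every plane.
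Biadditivity can be checked on planes.
\end{proof}

Assume from now on the second case. Our aim is the following.

\begin{proposition}\label{prop-two}
The restriction $\Z(V)\to\Z(U)$ is bijective for every line $U$.
\end{proposition}

The proof needs two lemmas. Fix a plane $P$ with a Hamiltonian basis, and restrict
all functions to $P$. For $t\in P_K$ we have $C_U(t)=C_U(P)\varepsilon_U(t)$, so
$h(t)$ is a cocycle only if $t=0$. Hence
$$
\HH(P)=h(P_K)\oplus\Z(P)
$$
has dimension $5$. For functions $W,\chi$ put
$$
\langle W,\chi\rangle=\sum_aW_a\chi_a,\qquad
R_W(t)=\sum_aW_a\Pi_a(t)\,a\in P_K[t].
$$
Coefficients of vector polynomials are marked by numerical subscripts. For
$\eta,\xi\in P^*$,
\begin{equation}\label{eq-pair}
\langle W,\Pi(t)\eta+\Pi'(t)\xi\rangle=\eta(R_W(t))+\xi(R_W'(t)).
\end{equation}

\begin{lemma}\label{lem-R}\hfill
\begin{enumerate}[\upshape(i)]
\item The map $W\mapsto R_W$ is injective.
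\item For $W\in K1+Kl$, the polynomial $n=R_W$ has degree at most $2$, and
$t^2n=R_{W^+}$ for some $W^+$. All such $W$ and $W^+$ together span the annihilator
of $h(P_K)$.
\item We have $\langle W,l\rangle=\langle W^+,k\rangle=0$ and
$\langle W,k\rangle=\langle W^+,l\rangle=l(n_2)$. The last value is nonzero for
some $W\in K1+Kl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R_W=0$. The coefficient of $t^4$ shows that $W$ is a constant plus an
additive function. The coefficient of $t^3$ then gives $W\in K1+Kl$. So on a line
$U$ the function $W$ is a combination of $(1,1,1)$ and $(x,y,z)$. On the other
hand, $R_W(Q_U)=0$ shows that $W$ is proportional on $U$ to
$(w_a(Q_U),w_b(Q_U),w_c(Q_U))$. By (\ref{eq-theta}), $W=0$.

(ii) Put $W_a(s)=\prod_{U\ni a}(s+Q_U)$. At $t=s$, the polynomial $R_{W(s)}(t)$ and
its derivative in $t$ are multiples of $\sum a$ and
$\sum(\Pi_a'(s)/\Pi_a(s))\,a$. Both vanish, as $\Pi'(s)/\Pi(s)$ is additive. Hence
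$$
R_{W(s)}(t)=(t^2+s^2)\big(s\,n^{1}(t)+n^{0}(t)\big),\qquad \deg n^{i}\le2 .
$$
The coefficients of $s^3$ and $s^2$ in $W(s)$ span $K1+Kl$, so comparing
coefficients proves the first assertion.

Since $R_W(Q_U)\in U_K$ for all $U$, no nonzero $R_W$ is constant. It follows that
the $W$ and $W^+$ span a space of dimension $4$. By (\ref{eq-pair}),
\begin{equation}\label{eq-t2}
\langle W^+,\chi\rangle=t^2\langle W,\chi\rangle\qquad
\text{for }\chi=\Pi(t)\eta+\Pi'(t)\xi .
\end{equation}
For $b\in P$, the function $h(b)$ has this form for almost all $t$, by
(\ref{eq-ham}) and Lemma \ref{lem-plane}(iii). So it is annihilated by $W$ and
$W^+$, and we conclude by counting dimensions.

(iii) Apply (\ref{eq-t2}) to $\chi=lt^2+k$, with $\eta=\Pi'(t)/\Pi(t)$ and $\xi=0$,
and compare coefficients. Also $\sum W_a^+a=n_2$. The last assertion follows from
(ii), as $l\notin h(P_K)$.
\end{proof}

\begin{lemma}\label{lem-key}
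For every $d\in V$, the restriction of $h(d)$ to $P$ lies in $\HH(P)$.
\end{lemma}

\begin{proof}
Let $\mathscr R$ be the space of $R\in P_K[t]$ of degree at most $4$ with
$R(Q_U)\in U_K$ for all $U$. These seven conditions are independent, since on
$K[t]\,a$ they reduce to evaluation at four distinct points. So $\dim\mathscr R=8$.
The functional $l^{[2]}(R_4)+l(R_3)$ vanishes on every $R_W$. By
Lemma \ref{lem-R}(iii), it does not vanish on some $tn\in\mathscr R$. Hence its
kernel in $\mathscr R$ consists exactly of the polynomials $R_W$.

Choose $0\ne W\in K1+Kl$ such that $n=R_W$ has $l(n_2)=0$. By Lemma \ref{lem-R},
$\HH(P)$ is the annihilator of $W$ and $W^+$. By the previous paragraph,
$tn(t)=R_{W'}$ and $n(t)^{[2]}=R_{W''}$ for some $W',W''$.

Let $d\notin P$, and let the solid $P+\langle d\rangle$ induce the basis with
parameter $t$ in Lemma \ref{lem-plane}(iii). Then $\chi=h(d)$ equals
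$\Pi(t)\xi^2+\Pi'(t)\xi$ for some $\xi\in P^*$. Put $\sigma=\langle W,\chi\rangle$.
By (\ref{eq-pair}),
$$
\langle W^+,\chi\rangle=t^2\sigma,\qquad
\langle W',\chi\rangle=t\sigma+\xi(n(t)),\qquad
\langle W'',\chi\rangle=\xi(n(t))^2 .
$$
So $\sigma$, $t\sigma$ and $t^2\sigma$ all depend additively on $d$.

Apply this to $d,d',d+d'$, where $d,d'$ are independent modulo $P$. The three
parameters $t_i$ are distinct, and we may choose the initial basis so that they are
finite. We get $\sum\sigma_i=\sum t_i\sigma_i=\sum t_i^2\sigma_i=0$. Hence all
$\sigma_i$ vanish, and $\chi\in\HH(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-two}]
By Lemma \ref{lem-key}, for each $d\in V$ there is $t\in P_K$ with
$C_U(d)=C_U(P)\varepsilon_U(t)$ for all $U\subset P$. So the elements $C_U$ for
three concurrent lines of a plane are linearly dependent. Thus Lemma \ref{lem-tri}
applies to $\eta_b=C_{\langle a,b\rangle}$ on $V/\langle a\rangle$.

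Give $\Z(U)$ the area form $(\lambda_a\lambda'_b+\lambda_b\lambda'_a)/z$. For lines
$U_1,U_2$ spanning a plane $P$, Lemma \ref{lem-plane}(ii) provides an isomorphism
$\Z(U_1)\to\Z(U_2)$ with determinant $C_{U_2}(P)/C_{U_1}(P)$. Take three lines
through $a$ spanning a solid. The composite
$$
\Z(U_1)\to\Z(U_2)\to\Z(U_3)\to\Z(U_1)
$$
has determinant $1$ by Lemma \ref{lem-tri}. It preserves evaluation at $a$, and it
fixes the cocycle $l$ of the solid, for which $l_a\ne0$. So it is the identity.

Now extend $\lambda\in\Z(U)$ to each plane through $U$. This defines a function on
$V$, which is a cocycle on every line meeting $U$ nontrivially. Let $U'$ be any
other line, and $a\in U$. The previous paragraph, applied to $U$,
$\langle a,w\rangle$, $\langle a,w'\rangle$ with $w,w'\in U'$, shows that the
function is a cocycle on $\langle a\rangle+U'$.
\end{proof}

Fix a basis $\lambda,\lambda'$ of $\Z(V)$, and put
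$$
m_U=\frac{\lambda_a\lambda'_b+\lambda_b\lambda'_a}{z}\ne0,\qquad
\Omega(a,b,d)=\frac{C_U(d)}{m_U}.
$$
This is additive in $d$, and by Lemma \ref{lem-plane}(ii) it depends only on
$\langle a,b,d\rangle$. So $\Omega$ is an alternating triadditive form, nonzero on
every plane. For a function $\chi$ put
\begin{equation}\label{eq-D}
D\chi(a,b)=\frac{x\chi_a+y\chi_b+z\chi_c}{m_U}
=\frac{\det(\lambda,\lambda',\chi)}{m_U^2},
\end{equation}
the determinant being taken on $a,b,c$. The kernel of $D$ consists of the cocycles,
and $Dh(t)=\Omega(\cdot,\cdot,t)$. Let $\HH(E)$ be the space of functions on $E$
for which $D\chi$ is an alternating biadditive form. For planes this agrees with
the earlier definition, by dimension.

\section{Simple Lie algebras with one-dimensional root spaces}\label{sec-main}

\begin{theorem}\label{th-main}
A simple Lie algebra has one-dimensional root spaces with respect to a nonzero
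torus of its $2$-envelope if and only if it is isomorphic to a Kaplansky algebra,
or to an algebra of series $\mathsf H$, $\mathsf B$ or $\mathsf Q$ with
$N(a,b)\ne0$ for all $a\ne b$. The series $\mathsf B$ and $\mathsf Q$ may be
restricted to $r\ge5$.
\end{theorem}

The ``if'' part was proved in \S\ref{sec-prelim}. For the converse, it remains to
treat the case of Proposition \ref{prop-two}.

Call a basis on $E$ \emph{adapted} if $\Z(E)$ has a basis $u,g^2$ with $u$ additive
and $m_U=\delta g$ on all lines. In this situation $m_U$, $\Omega$ and $D$ always
refer to $u,g^2$.

\begin{lemma}\label{lem-ad}
For an adapted basis, (\ref{eq-graph}) holds with an alternating biadditive form
$F$. For $t\in E_K$ and $\eta\in E^*$,
\begin{equation}\label{eq-h}
h(t)=F^{[2]}(\cdot,t)+u^{[2]}(t)\,g^2+u(t)\,ug^2,\qquad
D\eta=u\wedge\eta,\qquad Dg=F .
\end{equation}
If $E=V$ and $g+(\alpha+\beta u)g^2$ is additive for some $\alpha,\beta\in K$, then
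$L$ belongs to series $\mathsf B$ or $\mathsf Q$.
\end{lemma}

\begin{proof}
Define $F$ by the first equality of (\ref{eq-graph}). The second holds by
assumption, and gives
$F\,\delta g=u_ag_bg_c+u_bg_cg_a+u_cg_ag_b$. So $F$ depends only on the line, and
$$
h_a(b)=(F+u_ag_b+u_bg_a)(F+u_ag_c+u_cg_a)=F^2+g_a^2(u_b^2+u_au_b).
$$
As $h_a$ is additive, so is $F(a,\cdot)$. The formulas for $D$ follow from
(\ref{eq-D}).

If $\beta=0$, then $\delta g=1/\alpha$. So $v=1+\alpha^2g^2$ is additive, and
(\ref{eq-graph}) gives series $\mathsf B$ with data $u/\alpha$, $v$.

If $\beta\ne0$, we may assume $\beta=1$, after multiplying $N$, $F$ and $u$ by
$\beta$. Put $\varphi=g+(u+\alpha)g^2$ and $q=1+(u+\alpha)g$. Then (\ref{eq-as})
holds. By (\ref{eq-delta}) and (\ref{eq-graph}), $N(a,b)=1+(u_c+\alpha)\delta g$
and $\delta q=F$.

It remains to see that $u+\alpha$ has no zeros. The adapted bases constructed below
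are canonical up to a factor, and we use the lemma only for them. So $u$ is
determined up to a factor, and $g$ up to a factor and addition of a multiple of
$\sqrt u$. These changes preserve the zeros of $u+\alpha$. As $u$ is not constant,
there are none by genericity.
\end{proof}

For a solid $S$, the kernel of $\Omega$ on $S_K$ is spanned by one vector $t_S$,
which lies in no $P_K$. The function $h(t_S)$ is a cocycle on $S$. Take the
Hamiltonian basis of $S$ and a plane $P\subset S$. By (\ref{eq-ham}), $h(t_S)$ is
orthogonal on $P$ to $1$ and $l$. So Lemma \ref{lem-R}(iii) gives
\begin{equation}\label{eq-tS}
h(t_S)\in Kl\quad\text{on }S.
\end{equation}
By genericity, this cocycle is zero for all solids or for none. The theorem thus
follows from the next two lemmas.

\begin{lemma}\label{lem-B}
If $h(t_S)=0$ on every solid $S$, then $L$ belongs to series $\mathsf B$.
\end{lemma}

\begin{proof}
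On a plane $P$ we now have $h(V_K)=h(P_K)$. So the span of the $h_a$, $a\in P$,
restricts injectively to $P^*$. For a line $U$, the elements $h_a,h_b,C_U$ are
already independent. Hence all the $h_a$ span a $3$-dimensional space $T_1$. It is
spanned by the $h_a$ of any one line, and restricts bijectively to every $P^*$.

\emph{Step 1. On a plane, a function $\zeta\in P^*$ with $\zeta l\in h(P_K)$
satisfies $\zeta\Z(P)\subseteq h(P_K)$. The latter condition determines $\zeta$ up
to a factor.}

In the notation of Lemma \ref{lem-R}, we have
$\langle W,\Pi'(t)\zeta\rangle=\zeta(n_1)$ and
$\langle W^+,\Pi'(t)\zeta\rangle=t^2\zeta(n_1)$. This proves the first assertion.

Suppose $\zeta,\zeta'$ are independent solutions. As $\dim h(P_K)=3$, we have
$\zeta\lambda=\zeta'\lambda'$ for cocycles $\lambda,\lambda'$, not both zero. A
nonzero cocycle has at most one zero, so $\lambda,\lambda'$ must be independent.
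Then $\zeta'=w\lambda$ and $\zeta=w\lambda'$ for a function $w\ne0$. On each line
$w$ is proportional to $(x,y,z)$, so it vanishes nowhere. Now $w_ah_a(b)$ is
symmetric in $a,b$, hence additive in $a$. This gives $C_U(P)=0$, contrary to
(\ref{eq-cas}).

\emph{Step 2. There are $0\ne u\in T_1$ and an embedding $\lambda\mapsto t_\lambda$
of $\Z(V)$ in the dual of $T_1$ such that $h_a(t_\lambda)=u_a\lambda_a$.}

Take a solid $S$ with its Hamiltonian basis. By (\ref{eq-ham}), the function
$l\,f(\cdot,t_S)$ is additive. So $f(\cdot,t_S)=sl$ and
$f^{[2]}(\cdot,t_S)=sl^{[2]}$ for some $s\in K$. If $f$ were nondegenerate on
$S_K$, we could take $s=1$ and get $t_S=t_S^{[2]}\in S$, contrary to $h(t_S)=0$.

Thus the radical of $f$ is nonzero. It contains no nonzero element of $S$, so it is
not stable under $n\mapsto n^{[2]}$. Choose $n$ in the radical with
$u=f(\cdot,n^{[2]})\ne0$. Then
$$
h(n^{[2]})=lu,\qquad u(t_S)=s\,l(n^{[2]})=sf(n,n)=0 .
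$$
So $u$ is the restriction of an element of $T_1$, which solves the problem of
Step 1 on every plane of $S$. By uniqueness, one $u\in T_1$ serves for all planes.
The functional $t_\lambda$ exists on each plane and is determined on any line, so
it does not depend on the plane.

\emph{Step 3.} Let $w\in T_1$ span the annihilator of all $t_\lambda$. By
genericity, $u$ and $w$ vanish nowhere. Choose a functional $e$ on $T_1$ with
$w(e)=1$. Write evaluation at $b$ as $w_be+t_{\nu_b}$, where $\nu_b\in\Z(V)$ is
additive in $b$. Since $h_a(a)=0$,
$$
yz=h_a(b)=\frac{u_a}{w_a}\,(w_a\nu_b+w_b\nu_a)_a .
$$
The cocycle $w_a\nu_b+w_b\nu_a$ depends only on the line, and the cocycle equation
for it says $\delta(w/u)=0$. As $w=u\cdot(w/u)$ is additive, we may take
$w=u^{[2]}$.

Now $u$ and $w$ are independent, so we may assume $u(e)=0$. Choose a basis
$\lambda,\lambda'$ of $\Z(V)$ with $u(t_\lambda)=0$ and $u(t_{\lambda'})=1$. Then
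$\nu_b=v_b\lambda+u_b\lambda'$ for some $v\in V^*$. By genericity $\lambda$
vanishes nowhere. Rescale the $e_a$ so that $\lambda=u$, and write $\lambda'=g^2$.
We obtain
$$
yz=(u^{[2]}\wedge v)(a,b)+u_bu_cg_a^2 .
$$
Adding the analogous formula for $zx$ gives $x+y=u_cm_U$. The definition of $m_U$
gives $x+y=u_c(\delta g)^2/m_U$. So the basis is adapted, and $F=u\wedge\sqrt v$ by
(\ref{eq-h}). Hence $D(g+\sqrt v)=0$, i.e., $g+\sqrt v\in Ku+Kg^2$. Apply
Lemma \ref{lem-ad} with $\beta=0$.
\end{proof}

\begin{lemma}\label{lem-Q}
If $h(t_S)\ne0$ on every solid $S$, then $L$ belongs to series $\mathsf B$ or
$\mathsf Q$.
\end{lemma}

\begin{proof}
In Steps 1--3 we work on a $5$-dimensional subspace $Y$. Define the alternating map
$\Lambda:Y^*\to Y_K$ by $\psi(\Lambda\phi)=\Omega\wedge\phi\wedge\psi$. If $\phi$
is $\GF$-valued with kernel a solid $S$, then $\Lambda\phi$ is a nonzero multiple
of $t_S$. Let $\Xi\phi\in\Z(Y)$ extend the cocycle $h(\Lambda\phi)|_S$.

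Restricting to the plane $\Ker\phi\cap\Ker\phi'$ shows that $\Xi$ is additive.
Extend it linearly to $Y^*$. For fixed $a$, the functional
$h_a(\Lambda\phi)+(\Xi\phi)_a$ vanishes whenever $\phi_a=0$. So there is a function
$\rho$ with
\begin{equation}\label{eq-rho}
h(\Lambda\phi)=\Xi\phi+\rho\phi\qquad\text{for all }\phi\in Y^* .
\end{equation}
By (\ref{eq-tS}) and Lemma \ref{lem-plane}(iii), two different solids in $Y$ give
independent cocycles $\Xi\phi$.

\emph{Step 1. $\Lambda$ has rank $4$.}

Otherwise $\Omega$ is decomposable. Fix a line $U$, and let $U^\perp\subset Y^*$ be
its $3$-dimensional annihilator. The element $\Cb\in U^\perp$ is a multiple of
$\Omega(a,b,\cdot)$, so $\Lambda\Cb=0$. By (\ref{eq-rho}), $\Xi\Cb$ vanishes on
$U$, hence everywhere. So $\Xi:U^\perp\to\Z(Y)$ is surjective with kernel $K\Cb$.
Also $\Cb^{[2]}\notin K\Cb$, as $\Cb$ is injective on $Y/U$.

For a cocycle $\lambda$, the vector
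$\overline\lambda=(\lambda_a/yz,\lambda_b/zx,\lambda_c/xy)$ has zero sum and does
not depend on the basis. Consider the cubic form
$$
\Psi(\phi)=G(\overline{\Xi\phi})\wedge\Cb^{[2]}\wedge\phi\qquad\text{on }U^\perp .
$$
Let $\phi\ne0$ be $\GF$-valued. The Hamiltonian basis of $\Ker\phi$ gives a point
$\theta=(yz,zx,xy)$ with $G(\theta)\in K\phi$, and
$\theta\equiv xyz\,\overline l$ modulo $(1,1,1)$. By (\ref{eq-nucl}) and
(\ref{eq-tS}), $\Psi(\phi)=0$.

A ternary cubic vanishing at all $\GF$-points is a combination of the forms
$X_i^2X_j+X_iX_j^2$. Hence the directional derivative
$\partial_{\psi^{[2]}}\Psi(\phi)$ is symmetric in $\phi$ and $\psi$. But the
definition of $G$ gives
$$
\partial_\psi\Psi(\phi)=\omega(\phi,\psi)\,\Cb\wedge\Cb^{[2]}\wedge\phi
+G(\overline{\Xi\phi})\wedge\Cb^{[2]}\wedge\psi,
$$
where $\omega$ is an alternating form with radical $K\Cb$. This vanishes
identically for $\phi=\Cb$, and not for $\psi=\Cb^{[2]}$, a contradiction.

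\emph{Step 2. $Y$ has an adapted basis.}

Let $u$ span $\Ker\Lambda$. Then $\Omega=u\wedge B$ with $B$ nondegenerate on
$\Ker u\subset Y_K$, and $\Omega(\cdot,\cdot,\Lambda\phi)=s\,u\wedge\phi$ for a
constant $s\ne0$. So $h(\Lambda\phi)$ is not always a cocycle, and $\rho\ne0$. By
genericity, $\rho$ and $u$ vanish nowhere. Rescale the $e_a$ so that $\rho=1$. This
basis is canonical up to a factor.

Taking $\phi=u$ in (\ref{eq-rho}) shows that $u$ is a cocycle. Complete it to a
basis $u,g^2$ of $\Z(Y)$. By (\ref{eq-rho}), $D\phi$ is a fixed nonzero multiple of
$u\wedge\phi$. By (\ref{eq-D}), it equals $(\delta g/m_U)^2\,u\wedge\phi$. So
$\delta g/m_U$ is constant, and rescaling $g$ makes it $1$.

\emph{Step 3. $\HH(Y)=Y^*+Kg^2+Kug^2$.}

By (\ref{eq-h}), the right-hand side lies in $\HH(Y)$. Applying $D$ to the first
formula of (\ref{eq-h}) and multiplying by $u$ gives $u\wedge D(ug^2)=\Omega$.
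On a plane, (\ref{eq-h}) and dimensions give
$\HH(P)=P^*\oplus Kg^2\oplus Kug^2$.

Let $\chi\in\HH(Y)$. For each plane there are unique $\alpha_P,\beta_P$ with
\begin{equation}\label{eq-col}
\delta\chi+\alpha_P\,\delta(g^2)+\beta_P\,\delta(ug^2)=0
\quad\text{on all lines of }P .
\end{equation}
The function $\Omega_2(P)=\beta_P\Omega(P)$ equals $u\wedge D\chi$, so it is an
alternating triadditive form. Since $\delta(g^2)\ne0$, (\ref{eq-col}) shows that
$\Omega_1(P)=\alpha_P\Omega(P)$ is one too.

Fix $a\ne0$. The Pfaffian of $(s_0\Omega+s_1\Omega_1+s_2\Omega_2)(a,\cdot,\cdot)$
on $Y_K/Ka$ is a quadratic form in $s_0,s_1,s_2$. It is nonzero at $(1,0,0)$, as
$u_a\ne0$. By (\ref{eq-col}), it vanishes at the point
$(\delta\chi:\delta(g^2):\delta(ug^2))$ of every line through $a$.

The three lines through $a$ in a plane $P$ give distinct points. Otherwise, by
genericity, $\delta(ug^2)/\delta(g^2)$ would be constant on $P$, contrary to the
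direct sum above. So $s_0+\alpha_Ps_1+\beta_Ps_2$ divides the Pfaffian. Hence
$(\alpha_P,\beta_P)$ takes at most two values on the planes through $a$.

For the three planes between a line and a solid, the vectors
$\Omega(P)(1,\alpha_P,\beta_P)$ sum to zero. Two of them are proportional, so all
three are. Thus $\alpha_P$ and $\beta_P$ are constant, which proves the step.

\emph{Step 4.} Let $Y,Y'$ be $5$-dimensional subspaces meeting in a solid $S$. In
the basis of $Y$, the functions on $S$ which are additive in the basis of $Y'$ form
a space $wS^*$, where $w$ is the squared ratio of the bases. By (\ref{eq-rho}) for
$Y'$, they are restrictions of elements of $h(V_K)+\Z(V)$. By Step 3, they lie in
$S^*+Kg^2+Kug^2$. Hence $\dim(wS^*\cap S^*)\ge2$.

So $w\eta$ and $w\eta'$ are additive for some independent $\eta,\eta'\in S^*$. Then
$w$ is constant on any line where $\eta\wedge\eta'\ne0$, and by genericity on all
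lines of $S$. Any two $5$-dimensional subspaces through a line are joined by a
chain of such subspaces meeting in solids. Therefore the bases of Step 2 glue to a
basis on $V$, as in Proposition \ref{prop-glue}.

In this basis, $Ku$ is the space of cocycles additive on any given line, so it is
the same for all $Y$. For a fixed second cocycle $g^2$, the constant $\delta g/m_U$
is the same too. So the basis is adapted on $V$. As $Dg=F$, Step 3 shows that
$g+(\alpha+\beta u)g^2$ is additive on each $Y$. The constants $\alpha,\beta$ are
determined on any plane, so they do not depend on $Y$. Apply Lemma \ref{lem-ad}.
\end{proof}

\section{On dimension $15$, and on the series $\mathsf Q$}\label{sec-last}

The Kaplansky algebra with $\Phi=V\setminus\{0\}$ is also given by the formula of
series $\mathsf H$. So Theorem \ref{th-main} has the following consequence.

\begin{corollary}
A simple Lie algebra of dimension at most $15$ with a thin decomposition belongs to
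series $\mathsf H$.
\end{corollary}

By \cite[\S\S1, 3]{ggrz}, this applies to the algebras of \cite[\S6]{gz}. In the
next possible dimension, $31$, the statement is already false.

\begin{proposition}
For every $r\ge5$, series $\mathsf Q$ contains simple algebras of dimension $2^r-1$
which are not isomorphic to a Kaplansky algebra, or to an algebra of series
$\mathsf H$ or $\mathsf B$ listed in Theorem \ref{th-main}.
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_r$ be a $\GF$-basis of $V$. We claim that for general
$u,\varphi,\alpha$:
\begin{enumerate}[\upshape(a)]
\item $u_ag_b^2+u_bg_a^2\ne0$ on all lines;
\item $u\wedge F\ne0$ on all planes;
\item $u$, $u^{[2]}$ and $F^{[2]}(b_i,\cdot)$, $i=1,2,3$, are linearly independent.
\end{enumerate}
It suffices to check this when $u,\varphi,\alpha$ are indeterminates. Then
$u_a,u_b,\alpha,g_a,g_b$ are algebraically independent, as $\varphi_a,\varphi_b$
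are polynomials in them. This gives (a).

Next, $F^{[2]}+F=u\wedge\varphi$. The entries $u_i\varphi_j+u_j\varphi_i$, $i<j$,
define independent Artin--Schreier extensions. So Galois conjugation can add to $F$
any $\GF$-valued alternating form, and (b) follows. For (c), take the minor on the
first five columns. Its second difference with respect to $F_{14}$ and $F_{25}$ is
$F_{13}^2(u\wedge u^{[2]})_{23}+F_{23}^2(u\wedge u^{[2]})_{13}$, which is nonzero
for the same reason.

Let $L$ be such an algebra. By (a), it is simple, and $u,g^2$ are cocycles with
$m_U=\delta g$. From (\ref{eq-h}) and $ug^2=\varphi+g+\alpha g^2$ we get
$\Omega=u\wedge F$. So (\ref{eq-cas}) holds by (b). Lemmas \ref{lem-line},
\ref{lem-br}, \ref{lem-plane} and \ref{lem-R} use only (\ref{eq-cas}) and
$N(a,b)\ne0$, so they apply. Hence $\dim\Z(V)=2$. By (c) and (\ref{eq-h}), the
$h_a$ with $a$ in the plane $P=\langle b_1,b_2,b_3\rangle$ span a space of
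dimension $5$.

Three numbers are invariants of $L$. The first is $r=\dim L_{[2]}/L$. The second is
the dimension of the span of the $h_a$, which is the span of all squares modulo
$L$. The third is $\dim\Z(V)$, the dimension of the space of maps
$e\mapsto\omega(e,e)$, where $\omega$ runs over the commutative $2$-cocycles. In
series $\mathsf B$ the $h_a$ lie in the span of $u$, $u^{[2]}$ and $v+v^{[2]}$. For
the Kaplansky algebra with $\Phi=V\setminus\{0\}$, all additive functions are
cocycles. So both are excluded.

Suppose $L$ belongs to series $\mathsf H$, with form $f$. Then $L=K[V]/K$, where the
group algebra has the bracket $\{y^a,y^b\}=f(a,b)y^{a+b}$, and $L_{[2]}$ acts by
derivations of both the product and the bracket. For all tori in a neighborhood of
the given one, the weight vectors in $K[V]$ are invertible, and can be scaled to
form a group. By the Leibniz rule they give a Hamiltonian basis.

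For either presentation of $L$, the evaluation map $X\times T\to L_{[2]}$ has
surjective differential at regular elements of $T$, and such an element determines
the torus as its centralizer. So some torus is general for both presentations. It
has a Hamiltonian basis, satisfies $N(a,b)\ne0$ and (\ref{eq-cas}), and has
$\dim h(V_K)|_P\ge5$ for some plane $P$. As $\dim\Z(V)=2$, the form $\Omega$ is
defined, and $h(V_K)|_P\subseteq\HH(P)$. So these spaces coincide, and contain $k$.
But by (\ref{eq-ham}) every $h(t)$ is orthogonal to $1$ and $l$, contrary to
Lemma \ref{lem-R}(iii).
\end{proof}

\begin{thebibliography}{BGLLS}

\bibitem[B]{block} R. Block, \emph{New simple Lie algebras of prime
characteristic}, Trans. Amer. Math. Soc. \textbf{89} (1958), 421--449.

\bibitem[BFS]{bfs} J.-M. Bois, R. Farnsteiner, B. Shu, \emph{Weyl groups for
non-classical restricted Lie algebras and the Chevalley restriction theorem},
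Forum Math. \textbf{26} (2014), 1333--1379.

\bibitem[BGLLS]{bglls} S. Bouarroudj, P. Grozman, A. Lebedev, D. Leites,
I. Shchepochkina, \emph{Simple vectorial Lie algebras in characteristic $2$ and
their superizations}, SIGMA \textbf{16} (2020), 089.

\bibitem[CSS]{css} D. Cushing, G.W. Stagg, D.I. Stewart, \emph{A Prolog assisted
search for new simple Lie algebras}, arXiv:2207.01094.

\bibitem[DZ]{dz} A. Dzhumadil'daev, P. Zusmanovich, \emph{Commutative $2$-cocycles
on Lie algebras}, J. Algebra \textbf{324} (2010), 732--748.

\bibitem[E]{eick} B. Eick, \emph{Some new simple Lie algebras in characteristic
$2$}, J. Symbolic Comput. \textbf{45} (2010), 943--951.

\bibitem[GGRZ]{ggrz} A. Grishkov, H. Guzzo Jr., M. Rasskazova, P. Zusmanovich,
\emph{On simple $15$-dimensional Lie algebras in characteristic $2$},
arXiv:2104.01400.

\bibitem[GZ]{gz} A. Grishkov, P. Zusmanovich, \emph{Deformations of current Lie
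algebras. I. Small algebras in characteristic $2$}, J. Algebra \textbf{473} (2017),
513--544.

\bibitem[K]{kap} I. Kaplansky, \emph{Some simple Lie algebras of characteristic
$2$}, Lecture Notes in Math. \textbf{933} (1982), 127--129.

\bibitem[KKC]{kkc} A.V. Kondrateva, M.I. Kuznetsov, N.G. Chebochko,
\emph{Non-alternating Hamiltonian Lie algebras in characteristic $2$. I},
arXiv:1812.11213.

\bibitem[L]{lin} L. Lin, \emph{Non-alternating Hamiltonian algebra $P(n,m)$ of
characteristic two}, Comm. Algebra \textbf{21} (1993), 399--411.

\bibitem[M]{mcl} J. McLaughlin, \emph{Some subgroups of $SL_n(\mathbf F_2)$},
Illinois J. Math. \textbf{13} (1969), 108--115.

\bibitem[PS]{ps} A. Premet, H. Strade, \emph{Classification of finite dimensional
simple Lie algebras in prime characteristics}, Contemp. Math. \textbf{413} (2006),
185--214.

\bibitem[Sk]{sk} S. Skryabin, \emph{Toral rank one simple Lie algebras of low
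characteristics}, J. Algebra \textbf{200} (1998), 650--700.

\bibitem[St]{strade} H. Strade, \emph{Simple Lie Algebras over Fields of Positive
Characteristic. I. Structure Theory}, de Gruyter, 2004.

\end{thebibliography}

\end{document}
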